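\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Many accelerating black holes\\ without strings, struts or singular backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrays of collinear accelerating black holes are constructed in four-dimensional vacuum General Relativity, with a smooth axis and no singularity at finite distance in the exterior. For any number of black holes, with any mass parameters and positions, all conical defects are removed by spinning the black holes in the swirling universe, and the resulting space is complete. An infinite array needs no background: every sequence of masses with divergent sum has a complete static equilibrium with one acceleration horizon, and rotating versions exist when the masses grow geometrically. This realises the accelerating Myers array envisaged by Dowker and Thambyahpillai. Their two conjectures on finite arrays are also proved. Among the multipolar backgrounds, Ernst's dipole alone is shown to balance any number of black holes with arbitrary mass parameters and angular momenta.
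\end{abstract}

\tableofcontents

\section{Introduction}

Stationary multi-black hole spacetimes are among the few settings where the interaction of horizons can be studied without approximation. Their existence is severely restricted: in the axisymmetric and asymptotically flat vacuum, several black holes always need a conical singularity to stay apart~\cite{HKWX}. Acceleration alone does not help. The multiple C-metric of Dowker and Thambyahpillai~\cite{DT}, which describes $N$ black holes with a common acceleration horizon, always carries a string or a strut.

Extending an idea of Ernst~\cite{Ernst}, Astorino and Vigan\`o~\cite{AV} removed all these defects by tuning $N$ multipoles of an external gravitational field. Their regularised metrics are static. They are also local models, because the external field grows without bound and brings singularities of its own (see also~\cite{Structure}). The acceleration horizon does not screen these: already for the dipole, $\rho=\infty$ lies at finite proper distance within the static region.

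Better behaved backgrounds have been found since then. A bubble of nothing, which has two acceleration horizons, balances static binaries~\cite{AEV}. Arrays of Kerr black holes in the bubble were written down in~\cite{Bubble}, where equilibrium is exhibited for two of them. The swirling universe~\cite{Swirl} removes the defects of one accelerating Kerr black hole through the spin-spin force~\cite{Removal}, and it balances some extremal binaries~\cite{Torresan,Dihole}. In a different direction, Dowker and Thambyahpillai conjectured that a single string can pull any number of black holes. They suggested that an infinite array, like the non-accelerating one of~\cite{Myers,KN}, might need no string at all. To our knowledge both questions have remained open, and no complete vacuum solution with one acceleration horizon and an arbitrary number of black holes is known.

In this article we prove the following.
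\begin{itemize}
\item[$(i)$] Every rod configuration of~\cite{AV} is realised by a regular and complete vacuum solution, with the swirling universe in place of the multipolar field (Theorem~\ref{swirl}).
\item[$(ii)$] The multipolar field needs no tuning. The dipole alone balances any number of black holes with arbitrary mass parameters and angular momenta (Theorem~\ref{multipole}).
\item[$(iii)$] Regular and complete infinite arrays exist without any external field, both static and rotating (Theorems~\ref{static} and~\ref{rotating}).
\end{itemize}

For the rotating solutions we replace inverse scattering with Weinstein's harmonic maps~\cite{W90,W96}. We lose closed formulae, but ring singularities, Misner strings and closed timelike curves are excluded from the start. Removing the remaining conical defects by a fixed point theorem is the strategy that Li and Sun~\cite{LiSun} used for gravitational instantons. The use of the Ehlers transformation in $(i)$ is the idea of~\cite{Removal}, which treats $N=1$.

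The method is set up in section~\ref{sec:method}. Finite arrays are constructed in sections~\ref{sec:swirl} and~\ref{sec:multipole}, and infinite ones in sections~\ref{sec:static} and~\ref{sec:rotating}.

\section{Harmonic map method}
\label{sec:method}

\subsection{The harmonic map construction, a brief review}

We write a stationary and axisymmetric metric as
\begin{equation}
\label{metric}
ds^2=X(d\phi-\omega\,dt)^2+X^{-1}\bigl[e^{2\nu}(d\rho^2+dz^2)-\rho^2dt^2\bigr],\qquad \phi\sim\phi+2\pi .
\end{equation}
Let $Y$ be the twist potential of $\partial_\phi$, and let $\Delta,\nabla$ refer to flat $\R^3$ with cylindrical coordinates $(\rho,z)$ and $r=\sqrt{\rho^2+z^2}$. The vacuum equations are~\cite{W90}
\begin{subequations}
\begin{gather}
\Delta\log X=-X^{-2}|\nabla Y|^2,\qquad \Delta Y=2\nabla\log X\cdot\nabla Y, \label{hm}\\
\omega_\rho=-\rho X^{-2}Y_z,\qquad \omega_z=\rho X^{-2}Y_\rho, \label{om}\\
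\nu_\rho-i\nu_z=\tfrac14\rho X^{-2}\bigl[(X_\rho-iX_z)^2+(Y_\rho-iY_z)^2\bigr]. \label{nu}
\end{gather}
\end{subequations}
Equations~\eqref{hm} say that $\Phi=(X,Y)$ is a harmonic map into the hyperbolic plane, with metric $(dX^2+dY^2)/X^2$. They are the integrability conditions for $\omega$ and $\nu$, each of which is then fixed up to a constant.

We use three standard facts on maps from Euclidean domains into the hyperbolic plane.
\begin{itemize}
\item[(F1)] On a smooth bounded domain, the Dirichlet problem for harmonic maps with smooth data has a unique solution~\cite{Hamilton}.
\item[(F2)] If two maps have tension fields of norm $\tau_1,\tau_2$, then $\Delta\dist(\Phi_1,\Phi_2)\ge-\tau_1-\tau_2$ weakly~\cite{SY,W96}.
\item[(F3)] A harmonic map from a ball of radius $s$ into a ball of radius $K$ satisfies $|\nabla^j\Phi|\le C(j,K)s^{-j}$ on the concentric ball of radius $s/2$ (\cite{Cheng} and Schauder estimates).
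\end{itemize}
We also use that a bounded subharmonic function extends across a plane of codimension two, and the Poincar\'e--Miranda theorem~\cite{Kulpa}. The latter states that a continuous map from a box in $\R^N$ to $\R^N$ has a zero if, for each $l$, its $l$-th component has opposite signs on the two $l$-th faces. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Rod structure and accelerating seeds}

Choose poles $0=w_0<w_1<w_2<\cdots$ on the $z$-axis. The acceleration horizon is $H_0=(-\infty,0]$, so that $z$ is reflected with respect to~\cite{AV}. The black holes and the gaps between them are
\begin{equation}
H_k=[w_{2k-1},w_{2k}]=[z_k-m_k,z_k+m_k],\qquad G_k=[w_{2k},w_{2k+1}],\qquad d_k=w_{2k+1}-w_{2k}.
\end{equation}
We call $m_k$ the mass parameters. For an array of $N$ black holes the last gap is $G_N=[w_{2N},\infty)$. The union $\Gamma$ of the gaps is the rotation axis.

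Let $r_i=\sqrt{\rho^2+(z-w_i)^2}$ and $\mu_i=r_i-(z-w_i)$. The Newtonian potential of the rod $I=[w_i,w_{i+1}]$ is
\begin{equation}
U_I(x)=-\frac12\int_I\frac{dy}{|x-y|}=\frac12\log\frac{\mu_i}{\mu_{i+1}} .
\end{equation}
For half-lines we set $U_{H_0}=\frac12\log(r+z)$ and $U_{[w_i,\infty)}=\frac12\log\mu_i$. The potentials of all the horizons and gaps add up to $\log\rho$.

A \emph{seed} is an axisymmetric map $\hat\Phi=(\hat X,\hat Y)$ with two properties. The function $\log\hat X$ equals $2\sum_kU_{G_k}$ up to a harmonic function on $\R^3$. The function $\hat Y$ is smooth and equals a constant $Y_k$ near each $G_k$. The tension of a seed obeys
\begin{equation}
\label{tension}
\tau\le \hat X^{-2}|\nabla\hat Y|^2+\hat X^{-1}\bigl|\Delta\hat Y-2\nabla\log\hat X\cdot\nabla\hat Y\bigr| .
\end{equation}
The main example is
\begin{equation}
\label{seed}
\hat X=\rho^2e^{-2U},\qquad U=\sum_{k=0}^NU_{H_k}+h,\qquad h=\sum_{n=0}^pb_nr^nP_n(z/r).
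\end{equation}
With $\hat Y=0$ this is the distorted array of~\cite{AV}, and with $h=0$ as well it is the array of~\cite{DT}.

\subsection{Axis and horizons}
\label{sec:axis}

To each pole $w_i$ we attach the coordinates
\begin{equation}
\eta^2=r_i-\zeta,\qquad \xi^2=r_i+\zeta,\qquad \zeta=\pm(z-w_i),
\end{equation}
with $\zeta>0$ on the adjacent gap $G_k$. That gap lies in $\eta=0$, and the adjacent horizon $H_j$ lies in $\xi=0$. We have $\rho=\xi\eta$ and $d\rho^2+dz^2=(\xi^2+\eta^2)(d\xi^2+d\eta^2)$.

Regard $\eta,\xi$ as the lengths of two vectors $\bm\eta,\bm\xi\in\R^2$. Then $(\xi^2+\eta^2)\Delta$ is the flat Laplacian of $\R^4$, so $\Phi$ is harmonic in $\R^4$ too. Write
\begin{equation}
X=\eta^2e^q,\qquad Y=Y_k+\eta^4\tilde Y .
\end{equation}
For a seed, $q$ is smooth along $G_k\cup H_j$, away from the other poles. Results like the next lemma are known~\cite{W90,LT,LiSun}. We give a proof because we need uniform constants.

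\begin{lemma}
\label{reg}
Let $B\subset\R^4$ be a ball centred on $\eta=0$. Suppose that $\Phi$ is harmonic on $B\setminus\{\eta=0\}$ and invariant under rotations of $\bm\eta$, with $|q|\le K$ and $|Y-Y_k|\le K\eta^2$. Then $q$ and $\tilde Y$ are smooth on $B$. On any smaller ball their derivatives are bounded in terms of $K$ and the radii.
\end{lemma}

\begin{proof}
Take $Y_k=0$, and let $E=|\nabla\Phi|^2$ and $s=Y/X$. Equations~\eqref{hm} give
\[
\Delta s=Es,\qquad \Delta X^{3/4}\le\tfrac9{16}EX^{3/4}.
\]
Fix a point $(0,\bm\xi_0)\in B$ and define $Z=X^{3/4}+\delta(|\bm\xi-\bm\xi_0|^2-\eta^2)$. The bracket is harmonic. Choose $\delta>0$ so small that $\delta\eta^2\le\frac7{16}X^{3/4}$ on $B$. Then
\[
\Delta Z\le EZ,\qquad Z\ge\tfrac9{16}X^{3/4}+\delta|\bm\xi-\bm\xi_0|^2 .
\]
Since $s$ is bounded, $|s|<CZ$ near a fixed sphere around $(0,\bm\xi_0)$. The positive parts of $\pm s-CZ$ are bounded and subharmonic off $\eta=0$, so they vanish inside the sphere. Evaluating at $\bm\xi=\bm\xi_0$, which was arbitrary, we get $|Y|\le C\eta^{7/2}$.

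At distance $\eta$ from the axis we apply (F3) on a ball of radius $\eta/2$, and then Schauder estimates to the linear equation for $Y$. This gives $|\nabla^jq|\le C\eta^{-j}$ and $|\nabla^jY|\le C\eta^{7/2-j}$. Hence $\Delta q=-|\nabla Y|^2/X^2$ is Lipschitz, and $q\in C^{2,1/2}$.

The two equations can now be written as
\[
\Delta_{(8)}\tilde Y=2\nabla q\cdot\nabla\tilde Y+8\frac{q_\eta}{\eta}\tilde Y,\qquad
\Delta q=-e^{-2q}\bigl[\eta^2(4\tilde Y+\eta\tilde Y_\eta)^2+\eta^4|\nabla_{\bm\xi}\tilde Y|^2\bigr],
\]
where $\Delta_{(8)}$ is the Laplacian of $\R^6\times\R^2$, with $\eta$ the radius in $\R^6$. We have $\tilde Y=O(\eta^{-1/2})$ and $\nabla\tilde Y=O(\eta^{-3/2})$, and the axis has codimension six. So $\tilde Y$ is an $H^1$ weak solution across the axis, and $\tilde Y\in C^{2,1/2}$. Finally, $\tilde Y\in C^{n,1/2}$ implies $q\in C^{n+1,1/2}$. This gives $q_\eta/\eta\in C^{n-1,1/2}$, and so $\tilde Y\in C^{n+1,1/2}$. Every step is quantitative.
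\end{proof}

For our maps, $q$ and $\tilde Y$ are therefore smooth functions of $(\xi^2,\eta^2)$. Set $\nu=\tilde\nu+\frac12\log\frac{\eta^2}{\xi^2+\eta^2}$ and $\partial=\partial_\xi-i\partial_\eta$. The metric becomes
\begin{equation}
\label{corner}
ds^2=\eta^2e^q(d\phi-\omega\,dt)^2+e^{-q}\bigl[e^{2\tilde\nu}(d\xi^2+d\eta^2)-\xi^2dt^2\bigr],
\end{equation}
and \eqref{om}, \eqref{nu} become
\begin{gather}
\omega_\xi=\pm\xi e^{-2q}(4\tilde Y+\eta\tilde Y_\eta),\qquad \omega_\eta=\mp\xi\eta e^{-2q}\tilde Y_\xi,\\
\label{dnu}
\partial\tilde\nu=\frac{\xi}{4(\eta-i\xi)}\Bigl[-4i\,\partial q+\eta(\partial q)^2+\eta X^{-2}(\partial Y)^2\Bigr].
\end{gather}
Thus $\omega$ is smooth and even in $\xi$ and $\eta$. The same holds for $\tilde\nu$ away from the origin, and $\nabla\tilde\nu$ is bounded. Moreover $(\partial_\xi^2+\partial_\eta^2)\tilde\nu=-q_\eta/\eta-\frac14(|\nabla q|^2+X^{-2}|\nabla Y|^2)$ is smooth, so $\tilde\nu$ is smooth at the origin too.

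These equations show that $\omega$ and $\tilde\nu=\nu$ take constant values $\Omega_j$ and $\nu_j$ on $H_j$. They also show that $\tilde\nu-q=\lim_{\rho\to0}(\nu-\log(X/\rho))$ takes a constant value $\beta_k$ on $G_k$. At the pole $w_i$ joining the two rods,
\begin{equation}
\label{key}
\beta_k=\nu_j-q(w_i).
\end{equation}
The cone angle around $G_k$ is $2\pi e^{-\beta_k}$.

Suppose that $\beta_k=0$, and let $\kappa_j=e^{-\nu_j}$. Then \eqref{corner} is smooth in the coordinates $\eta e^{i(\phi-\Omega_jt)}$ and $\xi(\sinh\kappa_jt,\cosh\kappa_jt)$. So the axis is smooth, and $H_j$ is a bifurcate Killing horizon with surface gravity $\kappa_j$. There is no Misner string, because the same vector $\partial_\phi$ vanishes on every gap. There is no closed timelike curve, because $g^{tt}=-X/\rho^2<0$.

We call a solution \emph{regular} if $\Phi$ is smooth off $\Gamma$, satisfies the hypotheses of Lemma~\ref{reg} along $\Gamma$, and has $\beta_k=0$ for all $k$. Since $\nu$ contains a free constant, it is enough to make all the $\beta_k$ equal. We call a solution \emph{complete} if the slice $t=\text{const}$, with the horizons as its boundary, is a complete metric space.

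\subsection{From the seed to the solution}

\begin{lemma}
\label{exist}
Let a seed have finitely many gaps and tension $\tau\le g$, with $g$ bounded and integrable. Put $P(x)=\int g(x')\,d^3x'/(4\pi|x-x'|)$. There is a unique harmonic map $\Phi$ on $\R^3\setminus\Gamma$ with $\dist(\Phi,\hat\Phi)\le P$. It is axisymmetric, it satisfies the hypotheses of Lemma~\ref{reg} along $\Gamma$, and
\begin{equation}
\psi:=\log(X/\hat X)\quad\text{obeys}\quad|\psi|\le P .
\end{equation}
In a continuous family of seeds with a common $g$, the values $q(w_i)$ vary continuously.
\end{lemma}

\begin{proof}
We follow~\cite{W96}. Exhaust $\R^3\setminus\Gamma$ by smooth bounded domains, and on each solve the Dirichlet problem with data $\hat\Phi$. By (F2) and the maximum principle the solutions lie within distance $P$ of $\hat\Phi$. By (F3) a subsequence converges.

The distance between two solutions is bounded and subharmonic off $\Gamma$, and it tends to zero at infinity. It therefore vanishes. This proves uniqueness, and with it axisymmetry. The distance bound implies $|\psi|\le P$ and $|Y-\hat Y|\le X\sinh P$, so Lemma~\ref{reg} applies.

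Along a convergent sequence of seeds, (F3) and uniqueness give convergence of the maps off $\Gamma$. The uniform bounds of Lemma~\ref{reg} extend this to the values $q(w_i)$.
\end{proof}

\subsection{Conical singularities}

Take the seed \eqref{seed}, and write $[f]_k=f(w_{2k})-f(w_{2k-1})$. At both ends of $H_k$ we have $q=\log4m_k-2(U-U_{H_k})+\psi$. Define
\begin{equation}
F_{ij}=\int_{H_i}\!\int_{H_j}\frac{dx\,dy}{(x-y)^2},\qquad T_l=\sum_{0\le i\le l<j\le N}F_{ij},\qquad T_N=0 .
\end{equation}
If $D_{ij}$ is the distance between $H_i$ and $H_j$, then
\begin{equation}
\label{F}
F_{0j}=\log\Bigl(1+\frac{2m_j}{D_{0j}}\Bigr),\qquad
F_{ij}=\log\Bigl(1+\frac{4m_im_j}{D_{ij}(D_{ij}+2m_i+2m_j)}\Bigr)\quad(1\le i<j).
\end{equation}
Each $F_{ij}$ decreases strictly from $\infty$ to $0$ as $D_{ij}$ grows. The jump $2[U_{H_j}]_k$ equals $F_{jk}$ for $j<k$ and $-F_{kj}$ for $j>k$. Hence \eqref{key} gives
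\begin{equation}
\label{jump}
\beta_k-\beta_{k-1}=\sum_{j<k}F_{jk}-\sum_{j>k}F_{kj}+2[h]_k-[\psi]_k .
\end{equation}
Summing over $k>l$,
\begin{equation}
\label{balance}
\beta_N-\beta_l=T_l+\sum_{k>l}\bigl(2[h]_k-[\psi]_k\bigr),\qquad l=0,\dots,N-1 .
\end{equation}
For $\psi=0$ these are the static conicities of~\cite{DT,AV}. Rotation enters only through the values of $\psi$ at the poles, which Lemma~\ref{exist} controls.

\section{Array of accelerating black holes in the swirling universe}
\label{sec:swirl}

We first keep all the rods fixed, as in~\cite{AV}. The $N$ quantities that we tune are the angular momenta.

\begin{theorem}
\label{swirl}
Fix $N\ge1$, poles $0<w_1<\dots<w_{2N}$ and signs $s_0,\dots,s_N=\pm1$. For every sufficiently small $\varepsilon>0$ there is a regular and complete vacuum solution with these rods. Its harmonic map approaches that of the swirling universe at infinity, and its black holes have angular momenta
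\begin{equation}
\label{spins}
J_k=\frac\varepsilon8\bigl(s_{k-1}e^{-T_{k-1}/2}-s_ke^{-T_k/2}\bigr)+O(\varepsilon^2).
\end{equation}
\end{theorem}

\subsection{Regularisation}

Take \eqref{seed} with $h=0$. For $k<N$ let $\chi_k$ be a smooth axisymmetric cutoff of compact support, equal to $1$ near $G_k$ and to $0$ near the other gaps. Set
\begin{equation}
\hat Y=Y_N+\sum_{k<N}(Y_k-Y_N)\chi_k,\qquad Y_k=\varepsilon s_ke^{t_k/2},
\end{equation}
where $t_N=0$ and $(t_0,\dots,t_{N-1})$ ranges over the cube $|t_l-T_l|\le1$. By \eqref{tension}, the tension is at most $C\varepsilon$ and is supported in a fixed compact set. Lemma~\ref{exist} gives a solution $\Phi$ with
\begin{equation}
\label{small}
|\psi|\le\dist(\Phi,\hat\Phi)\le \frac{C\varepsilon}{1+r}.
\end{equation}
This is a slowly rotating multiple C-metric, and it still has conical singularities.

Now apply the isometry $X+iY\mapsto\varepsilon^2/(X+iY)$ of the hyperbolic plane:
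\begin{equation}
\label{ehlers}
X'=\frac{\varepsilon^2X}{X^2+Y^2},\qquad Y'=-\frac{\varepsilon^2Y}{X^2+Y^2}.
\end{equation}
Up to constant shifts of the twist potential, this is the Ehlers transformation with parameter $\pm1/\varepsilon$. It preserves \eqref{hm} and leaves \eqref{nu} unchanged.

Since $X>0$ off $\Gamma$ and $Y_k\neq0$, the denominator in \eqref{ehlers} never vanishes. The new map again has the form of Lemma~\ref{reg}. On $G_k$ it has
\begin{equation}
q'=q-t_k,\qquad Y'=-\varepsilon s_ke^{-t_k/2},\qquad \beta'_k=\beta_k+t_k .
\end{equation}
By \eqref{balance}, all the $\beta'_k$ are equal exactly when
\begin{equation}
t_l=T_l-\sum_{k>l}[\psi]_k,\qquad l=0,\dots,N-1 .
\end{equation}
The right-hand side is a continuous function of $(t_0,\dots,t_{N-1})$, and by \eqref{small} it differs from $T_l$ by at most $C\varepsilon$. For small $\varepsilon$ it maps the cube into itself. Brouwer's theorem gives a fixed point, with $t_l=T_l+O(\varepsilon)$. The corresponding solution is regular.

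\subsection{Behaviour at infinity and acceleration horizon}

At large $r$ we have $\hat Y=Y_N$ and $\hat X=(r-z)(1+O(1/r))$. So $\Phi$ lies within distance $O(1/r)$ of the Rindler map $(r-z,Y_N)$. The image of this map under \eqref{ehlers} is the swirling universe~\cite{Swirl} in accelerating coordinates. Since \eqref{ehlers} is an isometry, $\Phi'$ lies within distance $O(1/r)$ of it.

To prove completeness, use the coordinates of the pole $w_0$, and let $\ell=\sqrt{\xi^2+\eta^2}$ be large. By \eqref{small}, $q$ is bounded and $|Y-Y_N|\le C\eta^2$. Divide $(\xi,\eta)$ by $\ell$ and $(X,Y-Y_N)$ by $\ell^2$, which preserves these bounds. Lemma~\ref{reg} near the axis, and (F3) elsewhere, then give
\begin{equation}
|\nabla q|+X^{-1}|\nabla Y|\le C/\ell
\end{equation}
in the original coordinates $(\xi,\eta)$. By \eqref{dnu}, $|\nabla\tilde\nu|\le C/\ell$. Every point is joined to the acceleration horizon by a circular arc of length at most $\pi\ell/2$, so $|\tilde\nu-\nu_0|\le C$.

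Furthermore $\varepsilon=|Y_N|\le|Y|+CX$, so $X^2+Y^2\ge c\varepsilon^2$. At large $\ell$ the final metric therefore satisfies
\begin{equation}
\frac{e^{2\nu}}{X'}(d\rho^2+dz^2)=\frac{X^2+Y^2}{\varepsilon^2}\,e^{2\tilde\nu-q}(d\xi^2+d\eta^2)\ge c\,(d\xi^2+d\eta^2).
\end{equation}
Every path to infinity has infinite length, and the solution is complete.

\subsection{Smarr law}

For any regular solution, \eqref{metric} and \eqref{om} give the area and the Komar angular momentum of the $k$-th black hole:
\begin{equation}
\label{AJ}
\mathcal A_k=4\pi m_ke^{\nu_k},\qquad
J_k=-\frac18\int_{H_k}\frac{X^2\omega_\rho}{\rho}\,dz=\frac18\bigl(Y|_{G_k}-Y|_{G_{k-1}}\bigr).
\end{equation}
Applied to $\Phi'$, the second formula gives \eqref{spins}. This completes the proof of Theorem~\ref{swirl}.

The horizon generator $\partial_t+\Omega_k\partial_\phi$ has Komar integral $\kappa_k\mathcal A_k/4\pi=m_k$. So the Komar mass associated with $\partial_t$ obeys the Smarr law
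\begin{equation}
M_k=\frac{\kappa_k\mathcal A_k}{4\pi}+2\Omega_kJ_k=m_k+2\Omega_kJ_k .
\end{equation}
In Theorem~\ref{swirl} we have $\nu_k=q'(w_{2k})$, so the areas have finite positive limits as $\varepsilon\to0$. The black holes rotate slowly, the swirl is strong, and the product of the two supplies a finite force.

\section{Accelerating rotating black holes in an external gravitational field}
\label{sec:multipole}

We now prescribe both the external field and the angular momenta, and solve for the positions. No parameter is assumed to be small.

\begin{theorem}
\label{multipole}
Let $h$ be as in \eqref{seed}, with $p\ge1$ and $b_p<0$. For any $N$, any $m_k>0$ and any $J_k\in\R$, there are gaps $d_0,\dots,d_{N-1}$ for which the array is a regular vacuum solution in the field $h$, with these mass parameters and angular momenta. In particular, a pure dipole $b_1<0$ of any strength is sufficient.
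\end{theorem}

Being in the field $h$ means that $\dist(\Phi,\hat\Phi)\to0$ at infinity, with $\hat X$ given by \eqref{seed}.

\begin{proof}
Let $\chi$ be a smooth step, equal to $0$ below $-\frac12$ and to $1$ above $\frac12$. Fix a unit of length and set
\begin{equation}
\hat Y=8\sum_{k=1}^NJ_k\,\chi\Bigl(\frac{z-z_k-\rho^2}{m_k}\Bigr).
\end{equation}
By \eqref{AJ} this gives the required angular momenta. The tension is supported on the shells $S_k=\{|z-z_k-\rho^2|\le m_k/2\}$. We estimate it there with constants independent of the gaps.

On $S_k$, either $\rho\ge\sqrt{m_k}/2$ or $|z-z_k|\le3m_k/4$. So $S_k$ stays at a distance at least $c$ from $\Gamma$, and $\rho^2e^{-2U_{H_k}}\ge c$ on it. The potentials of the other black holes are negative. Hence
\[
\hat X^{-1}\le C(1+r)e^{2h},\qquad
|\nabla\log\hat X|\le\int_\Gamma\frac{dy}{|x-y|^2}+2|\nabla h|\le C(1+r)^{p}.
\]
The first two derivatives of $\hat Y$ grow polynomially. All the shells lie in the region $z\ge\rho^2$, where $z/r\to1$ at infinity. As $b_p<0$, we have $h\le C-cr$ there. So $\tau\le Ce^{-cr}$, and Lemma~\ref{exist} gives
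\begin{equation}
|\psi(w_i)|\le\frac{C}{1+w_i}
\end{equation}
for every choice of the gaps.

Consider the functions \eqref{balance} on a box $d\in[\delta,R]^N$. If $d_l=R$, the black holes with $k>l$ lie beyond $z=R$. Then $T_l\le C/R$ and $|[\psi]_k|\le C/R$, while $[h]_k\le-c$ once $R$ is large. So $\beta_N-\beta_l<0$ on that face.

Fix such an $R$. If $d_l=\delta$, then $T_l\ge F_{l,l+1}\to\infty$ as $\delta\to0$, while the other terms stay bounded. So $\beta_N-\beta_l>0$ on that face for small $\delta$. The Poincar\'e--Miranda theorem gives a point where all the $\beta_l$ are equal.
\end{proof}

For a dipole and no rotation, the equilibrium conditions read
\begin{equation}
\label{dipole}
T_l=-4b_1(m_{l+1}+\dots+m_N).
\end{equation}
For $N=1$ this is Ernst's condition. By Lemma~\ref{bij} below it has exactly one solution for every $N$.

Like those of~\cite{AV}, the solutions of this section should be read as local models. For the static dipole, \eqref{nu} gives $\nu=-\frac12b_1^2\rho^2+O(\rho)$ at fixed $z$. The lines $z=\text{const}$ thus have finite length, as claimed in the introduction.

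\section{Infinite static array without external field}
\label{sec:static}

In this section $h=0$ and $Y=0$, so that $\psi=0$.

\subsection{Finite arrays pulled by one string}

\begin{lemma}
\label{bij}
For fixed $m_1,\dots,m_N>0$, the map $(d_0,\dots,d_{N-1})\mapsto(T_0,\dots,T_{N-1})$ is a homeomorphism of $(0,\infty)^N$ onto itself.
\end{lemma}

\begin{proof}
By \eqref{F}, $T_l\to\infty$ as $d_l\to0$ and $T_l\to0$ as $d_l\to\infty$, uniformly in the other gaps. Surjectivity follows from the Poincar\'e--Miranda theorem.

For two configurations $d\ne d'$ we have $D_{ij}-D'_{ij}=\sum_{i\le l<j}(d_l-d'_l)$. Hence
\[
\sum_l(T_l-T'_l)(d_l-d'_l)=\sum_{i<j}(F_{ij}-F'_{ij})(D_{ij}-D'_{ij})<0,
\]
because each $F_{ij}$ is strictly decreasing. So the map is injective. Its inverse is continuous by invariance of domain.
\end{proof}

Choose $T_0=\dots=T_{N-1}=\sigma>0$. By \eqref{balance} we may take $\beta_0=\dots=\beta_{N-1}=0$ and $\beta_N=\sigma$. The only defect is then one string, of tension $(1-e^{-\sigma})/4$, attached to the outermost black hole. Such arrays were found in~\cite{DT} for $N\le3$ and conjectured for all $N$. We see that there is exactly one for each list of masses and each tension in $(0,\frac14)$.

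The second conjecture of~\cite{DT} asks for arrays in which all the black holes have the same temperature. Exchanging the roles of gaps and horizons in the derivation of \eqref{balance} gives
\begin{equation}
\log\frac{\kappa_l}{\kappa_0}=\sum_{i<l\le j}\int_{G_i}\!\int_{G_j}\frac{dx\,dy}{(x-y)^2}.
\end{equation}
After a reflection of $z$, this is the map of Lemma~\ref{bij}, with $G_N$ as the half-line and the lengths $2m_l$ as the variables. So for any gaps and any $\kappa>\kappa_0$ there is a unique list of masses with $\kappa_1=\dots=\kappa_N=\kappa$. These arrays may carry struts, as does the example with $N=2$ in~\cite{DT}.

\subsection{The limit of infinitely many black holes}

\begin{theorem}
\label{static}
Let $m_k>0$ be any sequence with $\sum_km_k=\infty$, and let $d_0>0$. There are gaps $d_1,d_2,\dots>0$ such that the static vacuum metric with
\begin{equation}
\label{inf}
-g_{tt}=e^{2U}=(r+z)\prod_{k=1}^\infty\frac{w_{2k}\,\mu_{2k-1}}{w_{2k-1}\,\mu_{2k}},\qquad X=\rho^2e^{-2U},
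\end{equation}
and with $\nu$ given by \eqref{nu}, is regular and complete.
\end{theorem}

Equal masses are allowed, which gives the accelerating analogue of the Myers array.

We start from the one-string array formed by the first $N$ masses. Its first gap depends continuously on $\sigma$, and
\[
F_{01}\le T_0=\sigma\le\frac{2(m_1+\dots+m_N)}{d_0}.
\]
So the first gap tends to $\infty$ as $\sigma\to0$ and to $0$ as $\sigma\to\infty$. We choose $\sigma$ so that it has the prescribed value. The conditions $T_k=T_0$, for $1\le k<N$, read
\begin{equation}
\label{chain}
\sum_{i=1}^kF_{0i}=\sum_{1\le i\le k<j\le N}F_{ij}.
\end{equation}

These conditions bound each gap independently of $N$. Let $L=2(m_1+\dots+m_k)$. The left side of \eqref{chain} is the integral of $1/x$ over $H_1\cup\dots\cup H_k$, so it lies between $L/w_{2k}$ and $L/d_0$. The right side is at least $F_{k,k+1}$. It is at most the integral of $1/(w_{2k+1}-x)$ over the same set, and hence at most $L/d_k$. Therefore
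\begin{equation}
d_k\le w_{2k},\qquad F_{k,k+1}\le L/d_0 .
\end{equation}
The first inequality bounds $d_k$ from above, by induction on $k$. The second bounds it from below. Along a subsequence $N\to\infty$, every $d_k$ converges to a positive limit.

The tails of the sums are small uniformly in $N$, since
\begin{equation}
\sum_{j>M}F_{ij}\le\frac{2m_i}{w_{2M+1}-w_{2i}}\le\frac{m_i}{m_{i+1}+\dots+m_M}\to0\qquad(M\to\infty).
\end{equation}
So \eqref{chain} holds in the limit, with $N=\infty$. Subtracting consecutive equations gives
\begin{equation}
\label{force}
\sum_{j<k}F_{jk}=\sum_{j>k}F_{kj}\qquad\text{for every }k\ge1 .
\end{equation}

The potential in \eqref{inf} is $U=U_{H_0}+\sum_{k\ge1}(U_{H_k}-U_{H_k}(0))$. The series converges locally uniformly, because $w_i\to\infty$ and the $k$-th term is at most $r\int_{H_k}dy/y^2$ in modulus once $w_{2k-1}\ge2r$. The analysis of section~\ref{sec:axis} is local, so \eqref{jump} still holds. By \eqref{force} all the $\beta_k$ are equal, and the solution is regular.

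\subsection{Behaviour at infinity}

Let $V=\frac12\log X=\log\rho-U$. The metric of the $(\rho,z)$ half-plane is $e^{2(\nu-V)}(d\rho^2+dz^2)$, and
\begin{equation}
\nabla V=\frac12\int_\Gamma\frac{x-y}{|x-y|^3}\,dy,\qquad \nu_\rho=\rho(V_\rho^2-V_z^2),\qquad \nu_z=2\rho V_\rho V_z .
\end{equation}

Consider first the region $\rho\ge z$. Since $\Gamma$ lies on the positive axis, $|\nabla V|\le C/r$ there, and so $|\nabla\nu|\le C/r$. Integrating along circular arcs from the acceleration horizon gives $|\nu-\nu_0|\le C$ and $V\le V(0,-r)+C$. On that horizon,
\[
\frac{d}{dr}V(0,-r)=\frac12\int_\Gamma\frac{dy}{(r+y)^2}\le\frac1{2r}.
\]
Hence, for large $r$,
\begin{equation}
\label{lower}
\nu-V\ge-\tfrac12\log r-C .
\end{equation}

The region $\rho<z$ contains all the black holes. There we use a monotonicity property. Both $U$ and $V$ are potentials of positive masses on the axis, so $U_\rho\ge0$ and $V_\rho\ge0$. Their sum is $1/\rho$. It follows that
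\begin{equation}
\partial_\rho(\nu-V)=-\rho\,(U_\rho V_\rho+V_z^2)\le0 .
\end{equation}
The value of $\nu-V$ at $(\rho,z)$ is thus at least its value at $(z,z)$, and \eqref{lower} holds in this region too. Since $\int^\infty r^{-1/2}dr$ diverges, the solution is complete. This proves Theorem~\ref{static}.

\section{Infinite rotating array without external field}
\label{sec:rotating}

\begin{theorem}
\label{rotating}
Suppose that $m_{k+1}\ge\theta(m_1+\dots+m_k)>0$ for some $\theta>0$ and all $k\ge1$, and that the partial sums of the $J_k$ are bounded. For all $R,\lambda>0$ there is a regular and complete vacuum solution with one acceleration horizon and infinitely many black holes with parameters $(m_k,J_k)$. Its gaps satisfy $cR\le d_k\le R$. The function $\log X$ differs by a bounded amount from $\log\lambda+2\sum_kU_{G_k}$, so no external multipoles are present.
\end{theorem}

Any finite list of pairs $(m_k,J_k)$ can be continued to such a sequence. In this sense, the distant sources which hold a given cluster in equilibrium can be taken to be further black holes.

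\subsection{Truncated arrays}

Keep the gaps $G_0,\dots,G_M$, with lengths in $(0,R]$, and replace everything beyond $G_M$ by a second acceleration horizon. This is the rod structure of the bubble~\cite{AEV,Bubble}. In what follows, constants do not depend on $M$ or on the gaps.

The masses grow at least geometrically. So $\sum1/m_k<\infty$, $m_*=\inf m_k>0$ and $z_k\le Cm_k$. Apart from the gap nearest to a point $x$, each gap is separated from $x$ by at least half of the black hole adjacent to that gap on the side of $x$. Hence
\begin{equation}
\label{sum}
\sum_j\frac1{\dist(x,G_j)}\le\frac1{\dist(x,\Gamma)}+\sum_j\frac1{m_j}.
\end{equation}

Take the seed
\begin{equation}
\hat X=\lambda\exp\Bigl(2\sum_{k=0}^MU_{G_k}\Bigr),\qquad
\hat Y=\sum_{k=0}^MY_k\,\chi(\rho)\,\chi(w_{2k}-z)\,\chi(z-w_{2k+1}),
\end{equation}
where $Y_k=8(J_1+\dots+J_k)$, and now $\chi$ equals $1$ below $m_*/3$ and $0$ above $2m_*/3$. We have $|2U_{G_j}|\le R/\dist(x,G_j)$, with a similar bound on the gradient. By \eqref{sum}, $\log\hat X$ and its gradient are bounded wherever $\dist(x,\Gamma)\ge m_*/4$.

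So the tension is bounded, and it is supported in cylinders of bounded size around the gaps. The $j$-th cylinder contributes at most $C/(1+\dist(x,G_j))$ to the potential $P$. Lemma~\ref{exist} and \eqref{sum} give
\begin{equation}
\label{uniform}
|\psi|\le\dist(\Phi,\hat\Phi)\le C .
\end{equation}

For $1\le k\le M$, the shell $|r-z_k|\le3m_k/4$ is at distance at least $m_k/4$ from $\Gamma$. By \eqref{uniform}, $\Phi$ maps it into a fixed bounded set. On the thinner shell $\Sigma_k=\{|r-z_k|\le m_k/2\}$, (F3) gives $|\nabla\Phi|\le C/m_k$. Then \eqref{nu} gives $|\nabla\nu|\le C/m_k$. Integrating along arcs from $H_0$, whose length is at most $Cm_k$, we obtain
\begin{equation}
\label{shell}
|\nu-\nu_0|+|\log X|\le C\quad\text{on }\Sigma_k .
\end{equation}
In particular $|\nu_k-\nu_0|\le C$.

\subsection{Regularisation and limit}

At the left end of $G_k$,
\[
q(w_{2k})=\log\frac{\lambda}{2d_k}+2\sum_{j\ne k}U_{G_j}(w_{2k})+\psi(w_{2k}).
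\]
Combining this with \eqref{key} and \eqref{sum}--\eqref{shell}, we find
\begin{equation}
\beta_k-\nu_0=\log d_k+a_k(d),\qquad |a_k|\le C_0 .
\end{equation}
By \eqref{key}, $\beta_k-\nu_0$ is an alternating sum of the values $q(w_i)$, so $a_k$ is continuous. The map
\begin{equation}
d_k\longmapsto R\exp\bigl(\min_ja_j(d)-a_k(d)\bigr)
\end{equation}
sends the box $[Re^{-2C_0},R]^{M+1}$ into itself. At a fixed point, $\log d_k+a_k$ does not depend on $k$. The truncated array is then regular.

Let $M\to\infty$. Along a subsequence every gap converges, and the seeds converge locally. By \eqref{uniform}, (F3) and Lemma~\ref{reg}, so do the maps and the values $q(w_i)$. The limit satisfies $q(w_{2k-1})=q(w_{2k})$ for every $k\ge1$, so it is regular by \eqref{key}. The second acceleration horizon has receded to infinity.

The bounds \eqref{uniform} and \eqref{shell} persist in the limit. A path to infinity crosses all but finitely many of the shells $\Sigma_k$, and each crossing has length at least $cm_k$. The solution is complete, and Theorem~\ref{rotating} is proved.

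\section{Summary and Conclusions}

The regularisation of~\cite{AV} applies to static arrays and relies on a field that is singular at infinity. We have lifted both restrictions. Every one of those rod configurations is realised by a complete vacuum solution in the swirling universe. Within the multipolar family, one dipole replaces the $N$ tuned multipoles and allows arbitrary angular momenta, provided the positions are left free. With infinitely many black holes no background is needed, and the array is accelerated by its own gravity alone.

The results have some limits. The rotating metrics are obtained by existence proofs and are not given in closed form. In Theorem~\ref{swirl} the spins are small and are fixed by the balance conditions. In Theorems~\ref{multipole} and~\ref{rotating} they are prescribed, but we have not determined which ratios $8\pi|J_k|/\mathcal A_k$ occur. Completeness refers to the spatial slices of the exterior, and we have not studied geodesic completeness or the extension behind the horizons. Uniqueness is proved only for the finite static arrays of Lemma~\ref{bij}.

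The Einstein--Maxwell equations also reduce to a harmonic map into a negatively curved space. It would be natural to try the same estimates there, to obtain charged accelerating arrays.

\end{document}
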